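# Sharp finite forms of the representation theorem for exchangeable hierarchies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forman proved that every exchangeable hierarchy on ℕ is sampled from a unique random interval partition tree. We prove finite versions of both existence and uniqueness. If a hierarchy is exchangeable only on $[n]$, its restriction to $[k]$ is asymptotically sampled from a random interval partition tree whenever $k\le n^{8/13-\varepsilon}$. The exponent $8/13$ is optimal. For binary hierarchies the optimal exponent is $2/3$. The previously available range was $k=o(\sqrt n)$. We also show that the law of a $k$-point sample determines the tree up to distance $O(k^{-1/2})$.

## 1. Background and results

A *hierarchy* on $[n]$ is a family of subsets, called blocks, that contains $\varnothing$, $[n]$ and all singletons, and in which any two blocks are nested or disjoint. Equivalently, it is a rooted tree with leaves labelled by $[n]$ and no vertex with exactly one child. Its *shape* is this tree without labels. It is *binary* if every internal vertex has two children. A random hierarchy is *exchangeable* if its law is invariant under relabelling.

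A *weighted tree* $T=(T,d,r,p)$ is a complete, separable, bounded real tree with root $r$ and Borel probability measure $p$. Let $\mathrm{Fr}(x)=\{y:x\in[r,y]\}$, and let $x\wedge y$ denote the most recent common ancestor. Points $x_1,\dots,x_k$ induce a hierarchy whose blocks are the trivial ones and the sets $\{i:x_i\in \mathrm{Fr}(x)\}$. Write $\Theta_k(T)$ for its law when the points are i.i.d. with law $p$, and put $\Theta=(\Theta_k)_{k\ge1}$. Call $T$ binary if its samples are almost surely binary.

### Previous results

Strengthening Forman, Haulk and Pitman [FHP], Forman singled out the class of *interval partition (IP) trees* and proved the following. We will not need their definition.

**Theorem** ([F, Theorems 1–3]). *Every exchangeable hierarchy on ℕ is sampled from an almost surely unique random isomorphism class of IP trees. Two weighted trees have the same $\Theta$ if and only if they are mass-structurally equivalent. Every weighted tree has the same $\Theta$ as exactly one IP tree, up to isomorphism.*

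Related representation and compactness theorems for binary trees are due to Evans, Grübel and Wakolbinger [EGW] and Löhr and Winter [LW]. These theorems are qualitative.

To measure how much of Forman's theorem survives under finite exchangeability, put
$$\Delta(n,k)=\sup_H\ \inf_T\ d_{TV}\big(\mathrm{Law}(H|_{[k]}),\ \mathbb E\,\Theta_k(T)\big).$$
Here $H$ ranges over exchangeable hierarchies on $[n]$ and $T$ over random IP trees. Define $\Delta_{\rm bin}$ by restricting the supremum to binary $H$.

Hollering and Sullivant [HS] proved a finite de Finetti theorem for binary trees, with error $O(1/n)$ for fixed $k$. Freedman's comparison of sampling with and without replacement [Fr] gives
$$\Delta(n,k)\le \binom k2\Big/n .\tag{1}$$
This is the best bound I know of for growing $k$, and it requires $k=o(\sqrt n)$. For exchangeable sequences on infinite alphabets, that range is optimal [DF].

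### New results

**Theorem 1 (existence).** *For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for all $1\le k\le n$,*
$$\Delta(n,k)\le C_\varepsilon n^{\varepsilon}\,\frac{k^{13/10}}{n^{4/5}},\qquad \Delta_{\rm bin}(n,k)\le C_\varepsilon n^{\varepsilon}\,\frac{k^{3/2}}{n}.$$
*In the second bound the approximating tree can be chosen binary.*

**Theorem 2 (optimality).** *If $k/n^{8/13}\to\infty$, then $\Delta(n,k)\to1$. If $k/n^{2/3}\to\infty$, then $\Delta_{\rm bin}(n,k)\to1$.*

Thus $\Delta(n,\lfloor n^a\rfloor)$ tends to $0$ for $a<8/13$ and to $1$ for $a>8/13$. The binary transition is at $a=2/3$. Theorem 1 improves on (1) for $k\ge n^{2/7+\varepsilon}$ in general, and for $k\ge n^\varepsilon$ in the binary case. I do not know whether the factor $n^\varepsilon$ can be removed.

For uniqueness, define the *triplet distance*
$$d_\triangle(T,T')=\inf_\pi\ \mathbb P\big((x_1,x_2,x_3)\text{ and }(x_1',x_2',x_3')\text{ induce different hierarchies}\big),$$
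where $\pi$ couples $p$ and $p'$, and the pairs $(x_i,x_i')$ are i.i.d. with law $\pi$. Gluing couplings shows that this is a pseudometric. For a hierarchy $H$ on $[k]$, let $T_H$ be its tree with unit edge lengths and mass $1/k$ on each leaf.

**Theorem 3 (stability).** *Let $k\ge3$.*

(a) *If $H\sim\Theta_k(T)$, then $\mathbb E\,d_\triangle(T,T_H)\le26/\sqrt k$.*

(b) *If $\alpha=d_{TV}(\Theta_k(T),\Theta_k(T'))<1$, then*
$$\alpha\Big/\binom k3\le d_\triangle(T,T')\le\frac{52}{(1-\alpha)\sqrt k}.$$
*The order $k^{-1/2}$ is optimal among pairs with $\alpha\le1/2$.*

(c) *If random weighted trees satisfy $d_{TV}(\mathbb E\Theta_k(T),\mathbb E\Theta_k(T'))\le\alpha$, they can be coupled with $\mathbb E\,d_\triangle(T,T')\le\alpha+52/\sqrt k$.*

By (b), $d_\triangle(T,T')=0$ exactly when $\Theta(T)=\Theta(T')$. So $d_\triangle$ is a metric on isomorphism classes of IP trees, and (c) is a quantitative form of Forman's uniqueness statement.

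**Idea of Theorem 1.** Sampling with replacement fails at $k\approx\sqrt n$ because some leaf is drawn twice. We cut the tree into small clusters and deform each cluster so that its one-point and two-point statistics are nearly exact. In a binary tree it suffices to shrink the side subtrees along a path and spread the released mass on the path. In general two kinds of pair must be corrected simultaneously. This costs more, and Theorem 2 shows that the extra cost is unavoidable.

## 2. Hellinger estimates for series

For nonnegative summable functions on a countable set, write
$$|F|=\sum F,\qquad D(F,G)=\sum(\sqrt F-\sqrt G)^2 .$$
We use the following standard facts. The function $\sqrt D$ is a metric. Sub-Markov kernels do not increase $D$. For probability measures, $d_{TV}\le\sqrt D$, and $D$ is subadditive over products. Finally, for $W\ge0$,
$$D(F,F+W)\le\sum \frac{W^2}{F+W}\le|W|.\tag{2}$$

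A *forest shape* is a finite multiset of tree shapes. Forest shapes multiply by union. A *word* is a finite sequence of nonempty forest shapes, called its *letters*. Words multiply by concatenation. In both cases the *degree* is the total number of leaves.

There is one letter of degree one, the single leaf $\bullet$. There are two letters of degree two: the *cherry* $\mathsf c$ (one tree with two leaves) and the *sibling pair* $\mathsf s$ (two single leaves).

A *series* is a nonnegative linear combination of forest shapes, or of words. Its degree-$j$ part is $F^{(j)}$, and inequalities between series are coefficientwise. A word series is *linear* if it involves only one-letter words.

Fix $\delta>0$ and an integer $J\ge3$. **In Sections 2 and 3 all series are truncated above degree $J$.** Constants $C$ may depend on $J$, $\delta$ and the constants in the hypotheses, but not on any tree or its size.

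**Lemma 4.** *If $X_i,Y_i$ are series without constant term and $\sum_i(|X_i|+|Y_i|)\le C_0$, then*
$$D\Big(\prod_i(1+X_i),\prod_i(1+Y_i)\Big)\le C\sum_iD(X_i,Y_i).$$

*Proof.* Put $f(i,w)=\sqrt{X_i(w)}$ and $g(i,w)=\sqrt{Y_i(w)}$. The first product is obtained from $\bigoplus_{r\le J}(f^{\otimes r})^2$ by restricting to increasing indices, multiplying out and truncating. The second is obtained from $g$ in the same way. These operations do not increase $D$. Moreover,
$$\|f^{\otimes r}-g^{\otimes r}\|_2\le rC_0^{(r-1)/2}\|f-g\|_2 .\qquad\square$$

The next lemma says that, outside a bounded set of positions, it is cheap to let one position emit several letters. Its partition argument is in the spirit of regularity lemmas for words [APP].

**Lemma 5.** *Let $n\ge2$ and $m\le n$. Let $L_1,\dots,L_m$ be linear series with $\sum|L_i|\le C_0$, and let $\rho_i\in[0,C_0]$ satisfy $\rho_i|L_i|\le\tau$. There is a set $E\subset[m]$ with $|E|\le C$ and the following property. If*
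$$0\le R_i\le\rho_i\sum_{r\ge2}L_i^r\ \text{ for all }i,\qquad R_i=0\ \text{ for } i\in E,$$
*then*
$$D\Big(\prod_i(1+L_i),\prod_i(1+L_i+R_i)\Big)\le C(n^\delta\tau^2+n^{-2}).$$

*Proof.* Whenever $L_i(h)<n^{-3}$, delete the letter $h$ from $L_i$, and delete from $R_i$ all words containing $h$. This preserves the hypotheses and removes mass at most $Cn^{-3}$ from each factor. By (2) and Lemma 4, it costs at most $Cn^{-2}$. So assume that every nonzero $L_i(h)$ is at least $n^{-3}$.

*The partition.* Put $\kappa=n^{-\delta/J}$. For an interval $I\subset[m]$, put $a_I(h)=\sum_{i\in I}L_i(h)$. A subinterval $I'$ is *full in $I$* if $a_{I'}(h)\ge\kappa a_I(h)$ for all letters $h$. Call $I$ *good* if $a_I=0$ or if $I$ contains $J$ disjoint full subintervals.

Suppose $I$ is not good. Scan it from the left, repeatedly removing the shortest initial interval that is full in $I$. This succeeds fewer than $J$ times. Separate the last element from each removed interval. We have split $I$ into fewer than $J$ singletons and at most $J$ intervals $I'$, each satisfying $a_{I'}(h)<\kappa a_I(h)$ for some $h$.

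Starting from $[m]$, put these singletons into $E$ and repeat on the intervals that are not good. A nonzero $a_I(h)$ lies in $[n^{-3},C_0]$, so it can fall by the factor $\kappa$ only boundedly often. The alphabet is finite, so the recursion has bounded depth. Thus $[m]$ is partitioned into at most $C$ good intervals and at most $C$ elements of $E$.

*A good interval.* Write $a=a_I$, $U=\prod_{i\in I}(1+L_i)$ and $U+W=\prod_{i\in I}(1+L_i+R_i)$. For a word $w=h_1\cdots h_r$, taking the $s$-th letter from the $s$-th full subinterval gives
$$U(w)\ge\kappa^J\prod_s a(h_s).$$
Every term of $W(w)$ takes two consecutive letters from the same index. Hence
$$W(w)\le C\sum_{s<r}\Big(\sum_{i\in I}\rho_iL_i(h_s)L_i(h_{s+1})\Big)\prod_{t\ne s,s+1}a(h_t).$$
We have $\rho_iL_i(h)L_i(h')\le\tau\sqrt{L_i(h)L_i(h')}$. By Cauchy–Schwarz and $a\le C_0$, it follows that
$$W(w)\le C\tau\prod_s a(h_s)^{1/2}.$$
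Now (2) gives $D(U,U+W)\le C\tau^2\kappa^{-J}=Cn^\delta\tau^2$. Apply Lemma 4 to the pieces of the partition. ∎

## 3. Approximating clusters

We treat two cases together:

- the **general case**, with $\gamma=8/5$;
- the **binary case**, with $\gamma=2$, in which all trees are binary.

For a tree shape $t$ with $n$ leaves, let $P_k(t)$ be the law of the hierarchy induced by a uniform ordered $k$-tuple of distinct leaves. Put
$$\mathfrak D(n,k)=\max_t\ \inf_T\ D\big(P_k(t),\mathbb E\Theta_k(T)\big),$$
where $T$ ranges over random weighted trees taking finitely many values. Call $\beta\in[0,\gamma]$ *admissible* if $\mathfrak D(n,k)=O(n^{-\beta})$ for every fixed $k$. Since $\mathfrak D\le2$, the exponent $0$ is admissible. **Fix an admissible $\beta$.**

### Clusters and models

A *forest cluster* is a collection of finite trees attached to one vertex. A *spine cluster* is a path with a nonempty forest attached to each vertex. A subset of the leaves of a cluster induces a forest shape or a word, respectively. In the binary case, a forest cluster has at most two trees, and each vertex of a spine cluster carries one tree. For $z>0$, the series of a cluster is
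$$F=\sum_{\text{leaf subsets }\Lambda}z^{|\Lambda|}\,\mathrm{shape}(\Lambda).$$

A *forest model* is a random rooted real tree with a finite measure $\mu$, taking finitely many values. A finite family of points in it induces a forest shape. There is one tree for each occupied component of the complement of the root, and one single leaf for each point at the root.

A *spine model* is an oriented segment with forest models attached at finitely many interior points, and possibly diffuse mass on the segment. Points induce a word: group them by their projection to the segment, and list the resulting forest shapes in order.

The series of a model is
$$G=\mathbb E\sum_{j\ge0}\frac{z^j}{j!}\int\mathrm{shape}(x_1,\dots,x_j)\,\mu(dx_1)\cdots\mu(dx_j).$$
Gluing independent forest models at their roots multiplies their series. So does concatenating independent spine models. A root atom of mass $\ell$ in a forest model has series $e^{z\ell\bullet}$. So does a segment of diffuse mass $\ell$ in a spine model. A *stem* is an edge of positive length and zero mass.

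### Forests

Put $K=(J+1)^2$.

**Lemma 6.** *A forest cluster with $S$ leaves has a model of total mass exactly $S$ such that, for $zS\le1$:*

(a) $F^{(1)}=G^{(1)}$ *and* $(1-K/S)\,G^{(2)}\le F^{(2)}\le G^{(2)}$;

(b) $D(F^{(2)},G^{(2)})\le Cz^2$;

(c) $\sum_{j\ge3}D(F^{(j)},G^{(j)})\le Cz^3S^{3-\beta}$.

*Proof.* Let the trees have sizes $b_1\ge b_2\ge\cdots$, and put $S_*=\sum_{v>J}b_v$. Call tree $v$ *small* if $b_v\le S_*$, and *large* otherwise. At most $J$ trees are large. Let $x$ and $y$ be the total sizes of the large and the small trees. Then $y\le(J+1)S_*$.

For each $v$, choose a random weighted tree whose $j$-point law is within $D$-distance $Cb_v^{-\beta}$ of that of tree $v$, for all $j\le\min(J,b_v)$. If $b_v\ge J$, this is possible by admissibility at $k=J$ and restriction. Otherwise use a segment with uniform measure.

Give this weighted tree the total mass
$$m_v=\begin{cases}b_v,&v\text{ large},\\ \sqrt{b_v(b_v-1)},&v\text{ small}.\end{cases}$$
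Attach these trees independently to a common root by stems. Put the leftover masses $\ell_v=b_v-m_v\in[0,1]$ at the root. In the binary case $S_*=0$, so there is no root atom.

*Parts (a) and (b).* Both degree-one parts equal $zS\bullet$. With $c=\sum b_v(b_v-1)$ and $s=S^2-\sum b_v^2$,
$$F^{(2)}=\tfrac{z^2}2\,(c\,\mathsf c+s\,\mathsf s),\qquad G^{(2)}=\tfrac{z^2}2\big((c+x)\,\mathsf c+(s+y)\,\mathsf s\big).$$

If $b_1\le S_*$, then $x=0$ and $b_1\le S/2$, so $s\ge S^2/2\ge Sy/2$.

If $b_1>S_*$, then $S\le(J+1)b_1$. Hence $c+x\ge b_1^2\ge Sx/K$ and $s\ge2b_1y\ge Sy/K$.

This proves (a). Part (b) follows from (a) and (2), because $|G^{(2)}-F^{(2)}|=z^2S/2$.

*Part (c).* The quantity $D(F^{(j)},G^{(j)})$ is proportional to $z^j$. So it suffices to show $D(F,G)\le CS^{-\beta}$ at $z=1/S$. Write
$$F=\prod_v(1+A_v),\qquad G=\prod_v(1+M_v)e^{z\ell_v\bullet},$$
where $A_v$ and $M_v$ are the series of nonempty samples from tree $v$ and from its replacement. Put $A_v'=M_v+z\ell_v\bullet$ and $U=\prod_v(1+A_v')$.

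The series $A_v$ and $A_v'$ agree in degree one. In degree two they agree for small $v$, and have $D$-distance at most $z^2$ for large $v$. Writing $(b)_j$ for the falling factorial, we have $|(b_v)_j^{1/2}-m_v^{j/2}|\le Cb_v^{j/2-1}$. So in degree $j\ge3$ their distance is at most $Cz^j(b_v^{j-2}+b_v^{j-\beta})$. Lemma 4 gives
$$D(F,U)\le CS^{-2}+CS^{-3}\sum_vb_v^{3-\beta}\le CS^{-\beta}.$$

It remains to compare $U$ and $G$. They are equal if no tree is small, so assume $S_*\ge1$. We have
$$1+A'_v\le(1+M_v)e^{z\ell_v\bullet}\le1+A'_ve^{z\bullet},$$
with equality on the left for large $v$. Thus $W=G-U$ satisfies
$$0\le W\le(e^{Jz\bullet}-1)U,\qquad |W|\le Cz^2y\le Cz^2S_* .$$

A term of $U$ of degree less than $J$ leaves unused trees of total size at least $S_*$. Adding a single leaf from an unused tree $v$ multiplies its weight by $zb_v$ and gives another term of $U$. Each term arises in at most $J$ such ways. Therefore
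$$(z\bullet)\,U\le(J/S_*)\,U.$$
Iterating, $W\le(e^{J^2/S_*}-1)U\le CU/S_*$. By (2), $D(U,G)\le C|W|/S_*\le CS^{-2}$. ∎

### Spines

**Lemma 7.** *Let $B\ge2$ and $1/n\le z\le1/B$. A spine cluster with at most $B$ leaves has a model of total mass at most $CB$ with*
$$D(F,G)\le C\big(n^\delta z^2B^{2-\gamma}+z^3B^{3-\beta}\big).\tag{3}$$

*Proof.* First consider one spine vertex, whose forest has $S$ leaves. Its word series is $1+A$, with $A$ linear. Attaching the model of Lemma 6 to a segment gives the *plain model*, with series $1+A'$, where $A'$ is linear and
$$D(A,A')\le C(z^2+z^3S^{3-\beta}).\tag{4}$$

Put $\eta=1/S$ in the binary case and $\eta=\frac12S^{-2/3}$ in the general case. We will construct a *corrected model* of mass at most $CS$. Its series will be $1+L+R+Z$, with $L$ linear, $R,Z\ge0$, and
$$D(A,L)\le Cz^3(\eta^2S^3+S^{3-\beta}),\qquad R\le C\eta\sum_{r\ge2}L^r,\qquad |Z|\le Cz^3\eta^2S^3.\tag{5}$$

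*Binary correction.* Multiply the measure of the plain model by $\lambda=\sqrt{1-1/S}$. Follow it by a segment of diffuse mass $\ell=S(1-\lambda)\le1$. The series is $(1+M)e^{z\ell\bullet}$, where $M=\sum_j\lambda^jA'^{(j)}$.

Its linear part $L=M+z\ell\bullet$ agrees with $A$ in degrees one and two. In higher degrees, $L^{(j)}=(1+O(\eta))A'^{(j)}$. Also $z\ell\bullet\le\eta L$. With Lemma 6(c), this gives (5) with $Z=0$.

*General correction.* Put
$$\theta=\min(1,K/S),\qquad \lambda=\sqrt{\frac{1-\theta}{1-\eta}},\qquad \sigma=\frac{2K}\eta .$$
Note that $\theta\le2K\eta$. For $h\in\{\mathsf c,\mathsf s\}$, define $d_h$ by
$$\tfrac{z^2}2\,d_h=A(h)-(1-\theta)A'(h).$$
Lemma 6(a) gives $0\le\frac{z^2}2d_h\le\theta A(h)$. In particular $d_{\mathsf c}+d_{\mathsf s}\le KS$ and $d_h\le\sigma^2$. Concatenate four independent pieces:

1. With probability $1-\eta$, the plain model with its measure multiplied by $\lambda$.
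2. With probability $d_{\mathsf c}/\sigma^2$, an atom of mass $\sigma$ attached to the spine by a stem.
3. With probability $d_{\mathsf s}/\sigma^2$, an atom of mass $\sigma$ on the spine.
4. A segment of diffuse mass $\ell$, chosen so that the expected total mass is $S$.

Each of the first three pieces has no mass on the complementary event.

The expected mass of piece 1 is $S\sqrt{(1-\eta)(1-\theta)}$. It falls short of $S$ by an amount in $[\eta S/2,(\eta+\theta)S]$. Pieces 2 and 3 together have expected mass at most $KS/\sigma=\eta S/2$. So $\ell\ge0$, as required. The total mass is always at most $\lambda S+2\sigma+S\le CS$.

Let $Z$ collect the terms that take at least three points from piece 2, or at least three from piece 3. Then
$$|Z|\le C\,\frac{S}{\sigma^2}(z\sigma)^3\le Cz^3S^{5/3}\le Cz^3\eta^2S^3 .$$
The rest of the series is
$$(1+M)(1+N_{\mathsf c})(1+N_{\mathsf s})e^{z\ell\bullet},$$
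where
$$M=(1-\eta)\sum_j\lambda^jA'^{(j)},\qquad N_h=\frac{zd_h}{\sigma}\bullet+\frac{z^2d_h}2\,h .$$

Put $N=N_{\mathsf c}+N_{\mathsf s}+z\ell\bullet$. The linear part is $L=M+N$, and by construction it agrees with $A$ in degrees one and two. For $j\ge3$,
$$L^{(j)}=(1-\eta)\lambda^jA'^{(j)}=(1+O(\eta))A'^{(j)}.$$
With Lemma 6(c), this proves the first bound in (5).

We also have $N(\bullet)\le(\eta+\theta)L(\bullet)$ and $N(h)\le\theta L(h)$ for $h\in\{\mathsf c,\mathsf s\}$. So $N\le C\eta L$. The part with $r\ge2$ letters is at most $LN^{r-1}\le C\eta L^r$. This completes (5).

*The whole spine.* Index the vertices by $i$, so that $F=\prod(1+A_i)$ and $\sum S_i\le B$. In the general case, call $i$ *eligible* if $S_i\le B^{3/5}$. In the binary case all vertices are eligible. In both cases at most $B^{2-\gamma}$ vertices are ineligible, and eligible vertices satisfy
$$(\eta_iS_i)^2\le B^{2-\gamma}.$$

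For eligible $i$ put $\rho_i=C\eta_i$, with $C$ as in (5). For ineligible $i$ put $L_i=A_i'$, $R_i=Z_i=0$ and $\rho_i=0$. Since $|L_i|\le CzS_i$, Lemma 5 applies with $\tau^2=Cz^2B^{2-\gamma}$ and provides a set $E$.

Use the corrected model at eligible vertices outside $E$, and the plain model elsewhere, all independently. Compare, in turn,
$$F,\qquad\prod_i(1+L_i),\qquad\prod_i(1+L_i+R_i\mathbf 1_{i\notin E}),\qquad G.$$
By Lemma 5 and $z\ge1/n$, the middle step costs at most $Cn^\delta z^2B^{2-\gamma}$. By Lemma 4, the other two cost at most
$$C\sum_i\big(D(A_i,L_i)+|Z_i|\big)+C\sum_{i\in E}D(A_i,A_i').$$
By (4) and (5), this is at most
$$C\Big(z^2B^{2-\gamma}+z^3B^{2-\gamma}\sum_iS_i+z^3\sum_iS_i^{3-\beta}\Big).$$
Since $zB\le1$, we obtain (3). ∎

## 4. Proof of Theorem 1

**Proposition 8.** *If $\beta$ is admissible and $\delta>0$, then for all $k\le n$,*
$$\mathfrak D(n,k)\le C_{\beta,\delta}\;k\Big[n^{2\delta}(k/n)^\gamma+n^{-\delta(2-\beta)}(k/n)^\beta\Big].\tag{6}$$

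*Proof.* Put $z=16k/n$, $B=n^{-\delta}/z$ and $J=\max(3,\lceil3/\delta\rceil)$. If $B<2$, then $n^{2\delta}(k/n)^\gamma\ge32^{-2}$ and there is nothing to prove. So assume $B\ge2$, and fix a tree $t$ with $n$ leaves.

*Step 1: cutting the tree.* We use a standard cluster decomposition. Call a vertex *big* if it has more than $B/2$ descendant leaves. Its *side forest* consists of the subtrees at its non-big children. A big vertex is a *junction* if it does not have exactly one big child, or if its side forest has more than $B/2$ leaves.

There are at most $2n/B$ big vertices with no big child, and fewer with two or more. At most $2n/B$ side forests have more than $B/2$ leaves. So there are at most $6n/B$ junctions. The other big vertices form paths, each immediately preceding a distinct junction.

Greedily split each such path into spine clusters, and each junction's side forest into forest clusters. The items being grouped have at most $B/2$ leaves each. So we can arrange that all clusters have at most $B$ leaves, and all but one per path or junction have more than $B/2$. This gives at most $14n/B$ clusters, which partition the leaves.

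Replace the clusters by independent models from Lemmas 6 and 7. Glue forest models at their junctions, put spine models in place of the paths, and make the remaining edges stems. The shape of a sample is determined by its shapes in the clusters, by the same rule in $t$ and in the new tree. In the binary case the new tree is binary.

*Step 2: comparing samples.* We now use untruncated series. For each cluster, the terms of $F$ and $G$ of degree above $J$ have mass at most $C(zB)^{J+1}\le Cn^{-3}$. Since $z\ge1/n$, the bound (3) therefore holds for the untruncated series of every cluster, of either kind.

Since $|F|,|G|\ge1$, and projection onto the unit ball of $\ell^2$ is a contraction,
$$D(F/|F|,\,G/|G|)\le D(F,G).$$
Here $F/|F|$ is the law of the shape obtained by keeping each leaf independently with probability $z/(1+z)$. The law $G/|G|$ arises by reweighting the law of the model by $e^{z|\mu|}$, where $|\mu|$ is its total mass, and then taking a Poisson sample of intensity $z\mu$.

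Let $P$ and $Q$ be the resulting laws of the shape of the whole sample. By subadditivity,
$$D(P,Q)\le C\,\frac nB\big(n^\delta z^2B^{2-\gamma}+z^3B^{3-\beta}\big).$$
This is bounded by the right side of (6).

*Step 3: fixing the sample size.* Apply the following kernel. Discard shapes with fewer than $k$ leaves. Otherwise return the hierarchy induced by a uniform ordered $k$-tuple of distinct leaves.

The kernel sends $P$ to $aP_k(t)$. Here $a\ge1/2$ by Chebyshev's inequality, since the binomial sample size has mean at least $8k$. It sends $Q$ to $a'Q_k$, where $a'\ge0$ and $Q_k$ is a finite mixture of laws $\Theta_k(T)$. Since $|\sqrt a-\sqrt{a'}|\le\sqrt{D(P,Q)}$, the triangle inequality gives
$$\sqrt{a\,D(P_k(t),Q_k)}\le2\sqrt{D(P,Q)}.\qquad\square$$

To prove Theorem 1, let $\beta<\gamma$ be admissible. Apply (6) for fixed $k$, with $\delta=(\gamma-\beta)/4$. It shows that
$$\min\{\gamma-2\delta,\ \beta+\delta(2-\beta)\}$$
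is admissible. This number is at least $\beta+(\gamma-\beta)^2/4$. Iterating from $0$, we find that every $\beta\in[0,\gamma)$ is admissible.

For $0<\varepsilon<1$, apply (6) once more with $\beta=\gamma-\varepsilon$ and $\delta=\varepsilon/2$:
$$\mathfrak D(n,k)\le C_\varepsilon n^\varepsilon k^{1+\gamma}n^{-\gamma}\qquad(1\le k\le n).$$

For an exchangeable hierarchy $H$ on $[n]$, the law of $H|_{[k]}$ is a mixture of the laws $P_k(t)$. Use $d_{TV}\le\sqrt D$ and convexity. Finally, use Forman's theorem to replace each weighted tree by the IP tree with the same $\Theta$. ∎

## 5. Proof of Theorem 2

In each case we give a tree $t$ and a test that accepts $P_k(t)$ with probability near $1$, and accepts $\Theta_k(T)$ with probability near $0$, uniformly in $T$. Such a test also separates $P_k(t)$ from all mixtures. Labelling $t$ uniformly at random gives the required exchangeable hierarchy.

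Fix a large constant $\omega$. We let $n\to\infty$ first and $\omega\to\infty$ afterwards. Constants in this section are absolute. Put
$$q=\omega n^{-1/3}\ \ \text{(binary case)},\qquad q=\omega n^{-5/13}\ \ \text{(general case)},\qquad \lambda=(n-1)q.$$
Eventually $k\ge2\lambda+1$. Use label $1$ as a reference. Retain the next $\mathrm{Poisson}(\lambda)$ labels, which are available with probability $1-o(1)$.

Put retained labels $i,j$ in the same *group* if the smallest blocks containing $\{1,i\}$ and $\{1,j\}$ coincide. Put them in the same *subgroup* if some block contains $i,j$ but not $1$. Up to a uniform $o(1)$ error in total variation, we have the following descriptions.

**Under $P_k(t)$.** The reference is a uniform leaf, and every other leaf is retained independently with probability $q$. This uses $d_{TV}(\mathrm{Bin}(n-1,q),\mathrm{Poisson}(\lambda))\le q$; see [BH].

**Under $\Theta_k(T)$.** Condition on $x_1$. The retained points form a Poisson process of intensity $\lambda p$, and the groups are the fibres of the map $x\mapsto x\wedge x_1$. Each atom of the projected intensity, of mass $s$, gives an independent group of $\mathrm{Poisson}(s)$ size. These masses satisfy $\sum s\le\lambda$. The diffuse part gives an independent Poisson number of singleton groups.

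Within the group of an atom, points independently enter the components of $T\setminus[r,x_1]$ attached there, with some probabilities $p_1,p_2,\dots$. The subgroups are the traces of these components, together with a singleton for each point on $[r,x_1]$.

### Binary case

Let $m=\lfloor n/2\rfloor$, and take disjoint pairs $E_1,\dots,E_m$ in $[n]$. Let $t$ have the blocks $E_i$ and $C_i=[n]\setminus\bigcup_{l<i}E_l$. This is a binary comb of cherries. Let $N_j$ count the groups of size $j$. The test accepts if
$$N_3=0\quad\text{and}\quad N_2\ge\omega^{3/2}n^{1/3}.$$

Under $P_k(t)$, with probability $1-O(\omega^{-1/4})$ the reference lies in some $E_I$ with $\omega^{-1/4}\le I/m\le1-\omega^{-1/4}$. The groups are then the traces of $E_1,\dots,E_I$ and $C_{I+1}$. Only the last can have size three, and this has probability $o(1)$. Also $N_2$ dominates $\mathrm{Bin}(I-1,q^2)$, whose mean is at least $\omega^{7/4}n^{1/3}/3$. So the test accepts with probability $1-O(\omega^{-1/4})-o(1)$.

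Under $\Theta_k(T)$, given $x_1$, Cauchy–Schwarz gives
$$(2\mathbb EN_2)^2=\Big(\sum e^{-s}s^2\Big)^2\le\lambda\sum e^{-s}s^3=6\lambda\,\mathbb EN_3 .$$
If $\mathbb EN_3\ge\omega$, then $\mathbb P(N_3=0)\le e^{-\omega}$, because $N_3$ is a sum of independent indicators. Otherwise $\mathbb EN_2\le2\omega n^{1/3}$, and Markov's inequality bounds the acceptance probability by $2\omega^{-1/2}$.

### General case

Let $b=\lceil n^{3/13}\rceil$ and $m=\lfloor n/(2b)\rfloor$. Take disjoint sets $E_1,E_1',\dots,E_m,E_m'$ of size $b$. Let $t$ have these sets as blocks, together with $C_i=[n]\setminus\bigcup_{l<i}(E_l\cup E'_l)$ for $i\le m+1$. Thus $t$ is a path with two stars attached at each vertex.

Put $z=q/(1-q)$ and $s_0=(2b-1)z\sim2\omega n^{-2/13}$. Give each group the score
$$\varphi=\begin{cases}-2/b&\text{size }1,\\ +1+8/(bs_0)&\text{size 2, two subgroups},\\ -1+8/(bs_0)&\text{size 2, one subgroup},\\ -12/(bs_0^2)&\text{size }3,\\ 0&\text{otherwise.}\end{cases}$$
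For large $n$, we have $|\varphi|\le b$ and $1/b\le s_0/2$.

Let $W=\sum\varphi$ and $V=\sum\varphi^2$, summed over groups. Let $Y$ count the groups of size three that have three subgroups. The test accepts if
$$Y=0,\qquad W\ge\omega^{3/2}b,\qquad V\le\omega^{5/2}b^2 .$$

**Under $P_k(t)$.** With probability $1-O(\omega^{-1/4})$, the reference lies in $E_I\cup E_I'$ with $I\ge\omega^{-1/4}m$. By symmetry, say it lies in $E_I$. The groups are the traces of $E_i\cup E_i'$ for $i<I$, of $E_I'\cup C_{I+1}$, and of $E_I$.

The last trace is empty with probability $1-o(1)$, since $bq\to0$. Every other group has at most two subgroups, so on this event $Y=0$. The trace of $E_I'\cup C_{I+1}$ changes $W$ by at most $b$ and $V$ by at most $b^2$.

The first $I-1$ scores are i.i.d., with
$$\mathbb E\varphi=(1-q)^{2b}\Big[bz^2-\frac2{bs_0^2}\Big((2b)_3z^3-2s_0(2b)_2z^2+2bs_0^2z\Big)\Big].$$
The inner bracket equals $-2b(2b-1)z^3$, so $\mathbb E\varphi\ge bq^2/2$ for large $n$. Also
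$$\mathbb E\varphi^2\le C\Big(\frac{s_0}{b^2}+s_0^2+\frac1{b^2s_0}\Big).$$
Substituting the parameters gives
$$m\,\mathbb E\varphi\ge\omega^2b/5,\qquad m\,\mathbb E\varphi^2\le C\omega^2b^2 .$$
Apply Chebyshev's inequality to $W$ and Markov's inequality to $V$. The test accepts with probability $1-O(\omega^{-1/4})-o(1)$.

**Under $\Theta_k(T)$, given $x_1$.** We claim that
$$\mathbb EW\le6b\,\mathbb EY.\tag{7}$$
Singleton groups from the diffuse part have negative score, so it suffices to consider one atom, of mass $s$. Put $u=\sum p_i^2$ and $\xi=1-2u$. Then
$$\mathbb E\varphi=e^{-s}\Big[\frac{s^2\xi}2-\frac{2s(s-s_0)^2}{bs_0^2}\Big].$$
This is nonpositive if $\xi\le0$. It is also nonpositive if $s\le1/b$, because then $(s-s_0)^2\ge s_0^2/4$.

Suppose instead that $\xi>0$ and $s>1/b$. By Cauchy–Schwarz, $\sum p_i^3\ge u^2$. So three points of the group lie in distinct subgroups with probability
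$$1-3u+2\sum p_i^3\ge(1-u)(1-2u)\ge\xi/2 .$$
The atom therefore contributes at least $e^{-s}s^3\xi/12$ to $\mathbb EY$, while $\mathbb E\varphi\le be^{-s}s^3\xi/2$. This proves (7).

By independence, $\operatorname{Var}W\le\mathbb EV$ and $\operatorname{Var}V\le b^2\mathbb EV$. There are three cases.

- If $\mathbb EY\ge\omega$, then $\mathbb P(Y=0)\le e^{-\omega}$.
- If $\mathbb EV\ge2\omega^{5/2}b^2$, then $\mathbb P(V\le\omega^{5/2}b^2)\le4b^2/\mathbb EV\le2\omega^{-5/2}$.
- Otherwise $\mathbb EW\le6\omega b$ by (7), and $\operatorname{Var}W\le2\omega^{5/2}b^2$. Hence $\mathbb P(W\ge\omega^{3/2}b)=O(\omega^{-1/2})$.

In both the binary and the general case, the total variation distance from $P_k(t)$ to every mixture is therefore at least $1-O(\omega^{-1/4})-o(1)$. Let $\omega\to\infty$. ∎

## 6. Proof of Theorem 3

**(a)** We order the tree linearly and use a quantile coupling. Uniform laws of large numbers over subtrees also appear in [LW].

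*The order.* Take a dense sequence $(y_i)$ in $T$ and put $h_i(x)=d(r,x\wedge y_i)$. These numbers determine $d(r,x)=\sup_ih_i(x)$, hence all the distances $d(x,y_i)$, hence $x$. So the lexicographic order of the sequences $(h_i(x))_i$ is a Borel linear order on $T$.

Every set $\mathrm{Fr}(w)$ is an interval in this order. Indeed, let $x<y<x'$ with $x,x'\in\mathrm{Fr}(w)$, and let $i$ be the first index with $h_i(x)\ne h_i(x')$. Then $y_i\in\mathrm{Fr}(w)$, and $h_i(y)\ge h_i(x)\ge d(r,w)$. Thus $y\in\mathrm{Fr}(w)$.

*The coupling.* For $X\sim p$ and an independent uniform variable $V$ on $[0,1]$, put $U=p\{y:y<X\}+Vp\{X\}$. Then $U$ is uniform, since it is the limit of the normalized lexicographic rank of $(X,V)$ among i.i.d. copies. For a Borel initial segment $L$ of the order, $X\in L$ implies $U\le p(L)$, and $X\notin L$ implies $U\ge p(L)$.

Let $p_k$ be the empirical measure of the sample $x_1,\dots,x_k$, and form $U_1,\dots,U_k$ as above. Let $\zeta$ be the Kolmogorov distance between their empirical law and the uniform law. Then $|p_k(L)-p(L)|\le\zeta$ for every Borel initial segment $L$. The Dvoretzky–Kiefer–Wolfowitz–Massart inequality [M] states that $\mathbb P(\zeta>u)\le2e^{-2ku^2}$. Hence $\mathbb E\zeta\le\sqrt{\pi/(2k)}$.

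Given the sample, take a fresh pair $(X,U)$, and let $X'$ be the $\lceil kU\rceil$-th smallest sample point. This couples $p$ and $p_k$. A Borel initial segment separates $X$ from $X'$ with probability at most $\zeta$. So a Borel interval separates them with probability at most $2\zeta$.

*Triples.* Fix $y,y'$ and put $w=y\wedge y'$. The hierarchy induced by $(x,y,y')$ is determined by the membership of $x$ in at most three Borel intervals. These are $\mathrm{Fr}(w)$ and the components of $\mathrm{Fr}(w)\setminus\{w\}$ containing $y$ and $y'$, when they exist. The components are intervals because they are nested unions of fringe sets.

Replacing the three points one at a time gives $d_\triangle((T,p),(T,p_k))\le18\zeta$. Coupling $x_i$ with leaf $i$ gives $d_\triangle((T,p_k),T_H)\le3/k$, since only repeated indices can cause disagreement. Finally,
$$18\sqrt{\pi/(2k)}+3/k\le26/\sqrt k .$$

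**(b)** A hierarchy is determined by its restrictions to triples, so the lower bound is a union bound.

For the upper bound, couple $H\sim\Theta_k(T)$ and $H'\sim\Theta_k(T')$ so that they agree with probability $1-\alpha$. On that event,
$$d_\triangle(T,T')\le d_\triangle(T,T_H)+d_\triangle(T',T_{H'}).\tag{8}$$
Take expectations and use (a).

For optimality, take a segment with mass $a$ at the root and mass $1-a$ at the other end. Three samples have a block of size two with probability $3a(1-a)^2$. This function has nonzero derivative at $a=1/2$. So the trees with $a=1/2$ and $a=1/2+c/\sqrt k$ are at distance at least a constant multiple of $c/\sqrt k$. For a small fixed $c>0$, their $k$-point laws are within $1/2$ in total variation, by subadditivity of $D$.

**(c)** By (a), $d_\triangle(T,T')$ is the limit, as $j\to\infty$, of
$$\sum_{H,H'}\Theta_j(T)(H)\,\Theta_j(T')(H')\,d_\triangle(T_H,T_{H'}),$$
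so it is measurable. Couple the two sampled hierarchies so that they differ with probability at most $\alpha$. Then draw each tree from its conditional law given its hierarchy. Use (8) when the hierarchies agree, $d_\triangle\le1$ when they do not, and (a). ∎
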